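\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\defemph}[1]{\emph{\textbf{#1}}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\app}{{\cdot}}
\newcommand{\fst}{\mathtt{fst}}
\newcommand{\snd}{\mathtt{snd}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\lthen}{\Rightarrow}
\newcommand{\rz}{\Vdash}
\newcommand{\of}{{:}}
\newcommand{\all}[1]{\forall #1 \,.\,}
\newcommand{\some}[1]{\exists #1 \,.\,}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\pow}[1]{\mathcal{P}(#1)}
\newcommand{\up}{{\uparrow}}
\newcommand{\Up}{\mathcal{U}(\Omega)}
\newcommand{\ileq}{\leq_{\mathsf{I}}}
\newcommand{\Wleq}{\leq_{\mathsf{W}}}
\newcommand{\wleq}{\leq_{\mathsf{w}}}
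\newcommand{\RT}{\mathsf{RT}(\bA,\bA')}
\newcommand{\LEM}{\mathsf{LEM}}
\DeclareMathOperator{\ran}{ran}

\title{Instance degrees and ranges of predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bauer showed that the instance degrees form a frame, isomorphic to the frame
  of upper sets of truth values, that in a relative realizability topos they
  are the extended Weihrauch degrees, and that the $\lnot\lnot$-dense modest
  ones are the ordinary Weihrauch degrees. We derive these results from one
  observation: an instance reduction sees only the range of a predicate.

  In realizability the range is a set of pairs, each consisting of a realizer
  of an instance and the set of its solutions, and such a set is precisely an
  extended Weihrauch predicate. The argument applies directly to every object
  of the topos. It dispenses with projective covers, with the transfer of
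  predicates along maps, and with the verification of translations in both
  directions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Given maps $\phi : A \to W$ and $\psi : B \to W$ and a relation $\rho$ on~$W$,
the statement
\begin{equation*}
  \all{x \in A} \some{y \in B} \rho(\phi(x), \psi(y))
\end{equation*}
depends only on the ranges of $\phi$ and $\psi$. We show that this remark is
enough to prove the main results of Bauer~\cite{Bauer} about the following
notion. Let $\Omega$ be the set of truth values, so that a predicate on~$A$ is
a map $A \to \Omega$.

\begin{defi}[{\cite[Def.~1.1]{Bauer}}]
  For predicates $\phi$ on $A$ and $\psi$ on $B$, write $\phi \ileq \psi$ if
  \begin{equation}
    \label{eq:instance}
    \all{x \in A} \some{y \in B} (\psi(y) \lthen \phi(x)).
  \end{equation}
  This preorder is \defemph{instance reducibility}, and its classes of mutually
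  reducible predicates are the \defemph{instance degrees}.
\end{defi}

The results in question are these. The remaining terms are defined in the
sections where they are used.

\begin{thm}[Bauer]
  \label{thm:main}
  Instance reducibility has the following descriptions.
  \begin{enumerate}
  \item\label{it:frame}
    Intuitionistically and without choice, the instance degrees form a frame,
    isomorphic to the frame $\Up$ of upper sets of truth values.
  \item\label{it:extended}
    Let $\bA$ be a partial combinatory algebra with an elementary
    subalgebra~$\bA'$. Instance reducibility in the topos $\RT$ is equivalent,
    as a preorder, to extended Weihrauch reducibility. The same is true if only
    predicates on assemblies, or on partitioned assemblies, are admitted.
  \item\label{it:ordinary}
    Under this equivalence the $\lnot\lnot$-dense modest instance degrees
    correspond exactly to the ordinary Weihrauch degrees.
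  \end{enumerate}
\end{thm}

The proof of part~\eqref{it:extended} in~\cite{Bauer} first passes from the topos to
assemblies, by covering each object with a partitioned assembly and transferring
predicates along the cover (Lemma~2.2 and Propositions~2.7 and~3.3 there). It
then unfolds~\eqref{eq:instance} for assemblies, defines translations to and
from extended Weihrauch predicates, checks that each is monotone, and examines
both composites (Propositions~3.4 and~3.8). Part~\eqref{it:ordinary} takes
another pair of translations (Proposition~3.9). The later treatments known to us
also work through partitioned assemblies. Maschio and Trotta~\cite{MT} obtain a
fibred version, which is more than we prove here, from an existential completion
over them. Pradic and Price~\cite{PP} describe the extended degrees by
containers over them, and Ahman and Bauer~\cite[\S5]{AB} reach extended
Weihrauch predicates by way of covers.

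We keep only the unfolding of~\eqref{eq:instance}. Carried out on arbitrary
objects, it has the form displayed at the outset, with $W = \bA \times \pow{\bA}$,
and the resulting statement about ranges is the definition of extended Weihrauch
reducibility. Thus parts \eqref{it:frame} and~\eqref{it:extended} have the same
proof, with $W = \Omega$ in the former. The saving lies in parts
\eqref{it:extended} and~\eqref{it:ordinary}, as Bauer's argument
for~\eqref{it:frame} is already short.

The constructions we use are not new. Ranges in $\Omega$ occur
in~\cite[Prop.~2.1]{Bauer}, and the upper set of a predicate is the single-query
operator of~\cite{AB}. On assemblies, our $\ran$ and $\pi$ below are the two
translations of~\cite[Prop.~3.8]{Bauer}, and $\widehat{U}$ comes
from~\cite[Prop.~3.9]{Bauer}. That an indexed family of solution sets may be
traded for the set of its values was noted, for oracles on $\NN$, by
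Kihara~\cite{KiharaLT} and by Abou Samra and Madore~\cite{ASM}. Our contribution
is to use this exchange as the whole proof, on all objects of the topos at once.

\subsubsection*{Overview}

Section~\ref{sec:instance} is intuitionistic and Section~\ref{sec:realizability}
is classical. Neither uses choice, nor any result of~\cite{Bauer}. The three
parts of Theorem~\ref{thm:main} are Propositions~\ref{prop:upper},
\ref{prop:range} and~\ref{prop:ordinary}. Each exhibits a map $F$ of preorders
that preserves and reflects the order, together with an explicit $G$ such that
$F \circ G$ is the identity. Such a pair is always an equivalence: $G$ is
monotone because $F$ reflects the order, and $G(F(\phi))$ is equivalent
to~$\phi$ because $F$ takes the same value on both. In
Section~\ref{sec:structure} we also recover the explicit lattice structure, and
Section~\ref{sec:examples} contains two examples.

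\section{Instance reducibility}
\label{sec:instance}

The arguments of this section are valid in the internal language of any
elementary topos.

\subsection{Instance degrees and upper sets}

Order $\Omega$ by implication. A subset $U \subseteq \Omega$ is an
\defemph{upper set} if $p \in U$ and $p \lthen q$ imply $q \in U$. Upper sets
are closed under arbitrary unions and intersections, so under inclusion they
form a frame~$\Up$. For a predicate $\phi$ on $A$, the least upper set
containing the range of $\phi$ is
\begin{equation*}
  \up\phi = \set{p \in \Omega \mid \some{x \in A} (\phi(x) \lthen p)}.
\end{equation*}

\begin{prop}
  \label{prop:upper}
  We have $\phi \ileq \psi$ if, and only if, $\up\phi \subseteq \up\psi$. Every
  upper set is of the form $\up\phi$.
\end{prop}

\begin{proof}
  Formula~\eqref{eq:instance} says that the upper set $\up\psi$ contains the
  range of~$\phi$, which happens exactly when it contains $\up\phi$. An upper
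  set $U$ equals $\up\phi$ for the inclusion $\phi : U \to \Omega$.
\end{proof}

This proves Theorem~\ref{thm:main}\eqref{it:frame}. The reverse Smyth preorder
used in~\cite{Bauer} compares subsets of $\Omega$ by inclusion of their upper
closures, so it too is equivalent to~$\Up$.

\subsection{The structure of the frame}
\label{sec:structure}

To identify an operation on degrees it now suffices to calculate one upper set.
The formulas and facts in this subsection are those of~\cite[\S2]{Bauer}. We
write $\mathcal{P}_{+}(A)$ for the set of inhabited subsets of~$A$.

\begin{prop}
  \label{prop:operations}
  Let $\phi$, $\psi$ and $\phi_i$, for $i \in I$, be predicates on $A$, $B$
  and~$A_i$.
  \begin{enumerate}
  \item The supremum of the $\phi_i$ is $(i, x) \mapsto \phi_i(x)$ on
    $\coprod_i A_i$.
  \item The infimum of $\phi$ and $\psi$ is
    $(x, y) \mapsto \phi(x) \lor \psi(y)$ on $A \times B$.
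  \item The infimum of the $\phi_i$ is
    $S \mapsto \some{i \in I} \some{x \in S_i} \phi_i(x)$ on
    $\prod_i \mathcal{P}_{+}(A_i)$.
  \item The implication from $\phi$ to $\psi$ is the inclusion into $\Omega$ of
    \begin{equation*}
      H = \set{p \in \Omega \mid \all{x \in A} (\phi(x) \lor p) \in \up\psi}.
    \end{equation*}
  \end{enumerate}
\end{prop}

\begin{proof}
  The first two predicates have upper sets $\bigcup_i \up\phi_i$ and
  $\up\phi \cap \up\psi$. The value of the third at $S$ implies $p$ exactly when
  each $S_i$ is contained in $T_i = \set{x \in A_i \mid \phi_i(x) \lthen p}$.
  Such an $S$ exists if, and only if, each $T_i$ is inhabited, that is,
  $p \in \bigcap_i \up\phi_i$.

  Finally, $H$ is an upper set, and $H \cap \up\phi \subseteq \up\psi$ because
  $\phi(x) \lthen p$ gives $(\phi(x) \lor p) = p$. If $V$ is an upper set with
  $V \cap \up\phi \subseteq \up\psi$ and $p \in V$, then every $\phi(x) \lor p$
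  lies in $V \cap \up\phi$, whence $p \in H$.
\end{proof}

A predicate $\phi$ on $A$ is \defemph{$\lnot\lnot$-dense} if
$\all{x \in A} \lnot\lnot\phi(x)$. Let $\LEM(p) = (p \lor \lnot p)$ for
$p \in \Omega$, and let $1$ be a singleton.

\begin{prop}
  \label{prop:truth}
  Truth values and excluded middle sit in the frame as follows.
  \begin{enumerate}
  \item Sending $p$ to the true predicate on $\set{x \in 1 \mid p}$ is an
    isomorphism from $\Omega$ onto the degrees below the true predicate on~$1$.
  \item Sending $p$ to the predicate on $1$ with value $p$ is an order-reversing
    embedding that takes suprema to infima.
  \item\label{it:lem} A predicate $\phi$ is $\lnot\lnot$-dense if, and only if,
    $\phi \ileq \LEM$.
  \end{enumerate}
\end{prop}

\begin{proof}
  In the first case the upper set is $\set{q \in \set{\top} \mid p}$, and
  these sets are all the subsets of $\set{\top}$. In the second case it is the
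  principal upper set $\set{q \mid p \lthen q}$. For the third claim we show
  that $\up\LEM = \set{q \mid \lnot\lnot q}$. If $(p \lor \lnot p) \lthen q$
  then $\lnot\lnot q$, because $\lnot\lnot(p \lor \lnot p)$. Conversely,
  $\lnot\lnot q$ gives $(q \lor \lnot q) \lthen q$.
\end{proof}

In particular, $\lnot\lnot$-density is a property of degrees.

\section{Instance reducibility in realizability toposes}
\label{sec:realizability}

From now on the metatheory is classical. The only background we need is the
standard presentation of a relative realizability topos and its first-order
logic \cite[\S2.2 and \S2.6.9]{vO}, which we recall.

\subsection{The realizability logic}

Fix a partial combinatory algebra $\bA$ and an elementary subalgebra $\bA'$,
that is, a subset closed under application and containing the combinators
$\mathtt{k}$ and $\mathtt{s}$ of~$\bA$. An assertion about a term includes the
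assertion that the term is defined. The abstraction $[a]\,t$ is defined for all
values of its free variables, and $([a]\,t) \app r = t[r/a]$ whenever the right
side is defined. It belongs to $\bA'$ if it is closed and its constants are
in~$\bA'$. The pairing combinator, written $\pair{a,b}$, and its projections
$\fst$ and $\snd$ belong to~$\bA'$.

An object $X$ of $\RT$ is a set $|X|$ with a map
${\approx} : |X| \times |X| \to \pow{\bA}$ whose symmetry and transitivity have
realizers in~$\bA'$. We write $r \rz_X x$ for $r \in (x \approx x)$. A
\defemph{predicate} on $X$ is a map $\phi : |X| \to \pow{\bA}$ for which a single
element of $\bA'$ takes members of $x \approx x'$ and $\phi(x)$ to a member of
$\phi(x')$. It presents the subobject with strict relation
$(x \approx x) \land \phi(x)$, and every subobject of $X$ is so presented. A
closed formula holds in the topos exactly when it has a realizer in $\bA'$. The
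clauses we shall use are
\begin{align*}
  e \rz \theta
    &\iff e \in \theta \quad \text{(for $\theta \subseteq \bA$),}\\
  e \rz \alpha \lthen \beta
    &\iff \text{$e \app p \rz \beta$ whenever $p \rz \alpha$,}\\
  e \rz \all{x \of X} \alpha(x)
    &\iff \text{$e \app r \rz \alpha(x)$ whenever $r \rz_X x$,}\\
  e \rz \some{x \of X} \alpha(x)
    &\iff \text{$\fst \app e \rz_X x$ and $\snd \app e \rz \alpha(x)$ for some $x$,}
\end{align*}
and $\lnot\alpha$ abbreviates $\alpha \lthen \emptyset$. The conjunct
$x \approx x$ has been left out of atomic formulas, since the quantifier that
binds $x$ supplies a realizer for it.

An \defemph{assembly} is an object in which $x \approx x'$ is non-empty exactly
when $x = x'$. Any relation $\rz_X$ that gives each element at least one
realizer determines an assembly, and every map $|X| \to \pow{\bA}$ is a
predicate on it. An assembly is \defemph{partitioned} if each element has just
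one realizer, and \defemph{modest} if distinct elements have no common realizer.

\subsection{Extended Weihrauch degrees}

\begin{defi}[{\cite[Def.~3.7]{Bauer}}]
  An \defemph{extended Weihrauch predicate} is a set
  $R \subseteq \bA \times \pow{\bA}$. We write $R \Wleq S$ if there are
  $\ell_1, \ell_2 \in \bA'$ such that
  \begin{equation}
    \label{eq:weihrauch}
    \all{(r, \theta) \in R} \some{(s, \xi) \in S}
    \bigl(\ell_1 \app r = s \;\land\;
          \all{p \in \xi} \ell_2 \app r \app p \in \theta\bigr).
  \end{equation}
  The classes of mutually reducible sets are the
  \defemph{extended Weihrauch degrees}.
\end{defi}

Bauer writes $R$ as the map $r \mapsto \set{\theta \mid (r, \theta) \in R}$
from $\bA$ to $\pow{\pow{\bA}}$. He also asks that $\ell_1$ carry first
coordinates of $R$ to first coordinates of $S$, which~\eqref{eq:weihrauch}
already ensures.

The \defemph{range} of a predicate $\phi$ on any object $X$ is the extended
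Weihrauch predicate
\begin{equation*}
  \ran\phi = \set{(r, \phi(x)) \mid x \in |X|,\ r \rz_X x}.
\end{equation*}

\begin{prop}
  \label{prop:range}
  For predicates $\phi$ on $X$ and $\psi$ on $Y$, the reduction
  $\phi \ileq \psi$ holds in $\RT$ if, and only if, $\ran\phi \Wleq \ran\psi$.
  Every extended Weihrauch predicate is the range of a predicate on a
  partitioned assembly.
\end{prop}

\begin{proof}
  An element $e$ realizes~\eqref{eq:instance} when for all $r \rz_X x$ there is
  $y \in |Y|$ such that $\fst \app (e \app r) \rz_Y y$ and
  $\snd \app (e \app r) \rz \psi(y) \lthen \phi(x)$. This condition involves $x$
  and $y$ only through their realizers and the sets $\phi(x)$ and $\psi(y)$, so
  it reads
  \begin{equation*}
    \all{(r, \theta) \in \ran\phi} \some{(s, \xi) \in \ran\psi}
    \bigl(\fst \app (e \app r) = s \;\land\;
          \snd \app (e \app r) \rz \xi \lthen \theta\bigr).
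  \end{equation*}
  That is~\eqref{eq:weihrauch} with the two realizers paired. Explicitly, from
  $e \in \bA'$ take $\ell_1 = [a]\,\fst \app (e \app a)$ and
  $\ell_2 = [a]\,\snd \app (e \app a)$, and from $\ell_1, \ell_2 \in \bA'$ take
  $e = [a]\,\pair{\ell_1 \app a, [b]\,\ell_2 \app a \app b}$. (The inner
  abstraction keeps $e \app r$ defined when $\xi$ is empty.)

  Given $R$, make it into a partitioned assembly by letting $r$ be the only
  realizer of $(r, \theta) \in R$. The predicate $\pi_R(r, \theta) = \theta$ has
  range~$R$.
\end{proof}

This proves Theorem~\ref{thm:main}\eqref{it:extended} for all three classes of
objects. No cover of $X$ was needed because equality does not occur
in~\eqref{eq:instance}, so the values $x \approx x'$ for $x \neq x'$ are never
consulted. That every predicate is equivalent to one on a partitioned assembly
is now a consequence of the proof.

\subsection{Ordinary Weihrauch degrees}

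A \defemph{Weihrauch predicate} is a relation $U \subseteq \bA \times \bA$. Put
$U[r] = \set{p \mid (r, p) \in U}$. We write $U \wleq V$ if there are
$\ell_1, \ell_2 \in \bA'$ such that, whenever $U[r] \neq \emptyset$, the set
$V[\ell_1 \app r]$ is non-empty and $\ell_2 \app r \app p \in U[r]$ for each of
its elements~$p$. The resulting degrees are the
\defemph{ordinary Weihrauch degrees} \cite[\S3.5]{Bauer}. In Kleene--Vesley
realizability, where $\bA = \NN^\NN$ and $\bA'$ consists of the computable
sequences, they are the usual ones of~\cite{BG}. To $U$ we attach the graph
\begin{equation*}
  \widehat{U} = \set{(r, U[r]) \mid U[r] \neq \emptyset}.
\end{equation*}

An instance degree is \defemph{modest} if it contains a predicate on a modest
assembly. If the degree is also $\lnot\lnot$-dense then so is that predicate, by
Proposition~\ref{prop:truth}\eqref{it:lem}. We therefore have to determine the
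ranges of $\lnot\lnot$-dense predicates on modest assemblies.

\begin{lem}
  \label{lem:dense}
  A predicate $\phi$ on $X$ is $\lnot\lnot$-dense if, and only if,
  $\theta \neq \emptyset$ for all $(r, \theta) \in \ran\phi$.
\end{lem}

\begin{proof}
  Everything realizes $\lnot\lnot\theta$ if $\theta \neq \emptyset$, and nothing
  does otherwise. So $\all{x \of X} \lnot\lnot\phi(x)$ is realized by $[a]\,a$
  if the condition holds, and has no realizer if it fails.
\end{proof}

\begin{prop}
  \label{prop:ordinary}
  The ranges of the $\lnot\lnot$-dense predicates on modest assemblies are
  exactly the sets $\widehat{U}$. Moreover, $U \wleq V$ if, and only if,
  $\widehat{U} \Wleq \widehat{V}$.
\end{prop}

\begin{proof}
  On a modest assembly $r$ determines $x$, so a range is the graph of a partial
  map from $\bA$ to $\pow{\bA}$. Conversely, if $R$ is such a graph then the
  assembly that carries $\pi_R$ is modest. By Lemma~\ref{lem:dense}, the
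  $\lnot\lnot$-dense predicates give the partial maps with non-empty values, and
  each of these is $\widehat{U}$ for exactly one~$U$. For $R = \widehat{U}$ and
  $S = \widehat{V}$, the sets in~\eqref{eq:weihrauch} can only be
  $\theta = U[r]$ and $\xi = V[\ell_1 \app r]$, which leaves the definition of
  $U \wleq V$.
\end{proof}

Together with Proposition~\ref{prop:range}, this proves
Theorem~\ref{thm:main}\eqref{it:ordinary}.

\section{Examples}
\label{sec:examples}

Both examples concern $\Omega$, which for non-trivial $\bA$ is not an assembly.

\subsection{Excluded middle}

Let $L = \set{(r, \theta) \in \bA \times \pow{\bA} \mid \theta \neq \emptyset}$.
By Lemma~\ref{lem:dense}, $\pi_L$ is $\lnot\lnot$-dense and $L$ contains the
range of every $\lnot\lnot$-dense predicate. An inclusion of ranges is a
reduction, with $\ell_1 = [a]\,a$ and $\ell_2 = [a][b]\,b$. Hence $L$ represents
the largest $\lnot\lnot$-dense degree, which by
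Proposition~\ref{prop:truth}\eqref{it:lem} is that of $\LEM$.

\subsection{Monotone operations on truth values}

Read Proposition~\ref{prop:upper} inside $\RT$ and combine it with
Proposition~\ref{prop:range}. The extended Weihrauch degrees are then the global
elements of the internal frame $\Up$. They therefore form a Heyting algebra, with
suprema and infima of internal families indexed by objects of the topos, as in
Proposition~\ref{prop:operations}.

An upper set of truth values is the same thing as a monotone map
$\Omega \to \Omega$. Unfolding $\up\pi_R$, we find that the map attached to $R$
takes $\theta \subseteq \bA$ to
\begin{equation*}
  \set{e \in \bA \mid \some{(s, \xi) \in R}
       (\fst \app e = s \;\land\; \snd \app e \rz \xi \lthen \theta)}.
\end{equation*}
We thus recover the correspondence between extended Weihrauch degrees and
monotone operations due to Kihara~\cite{KiharaLT,KiharaOracle}, which builds on
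the work of Lee and van Oosten~\cite{LvO}.

\end{document}
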